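\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\renewcommand{\AA}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\dd}{\mathfrak d}
\newcommand{\s}{\mathfrak s}
\newcommand{\calP}{\mathcal P}
\newcommand{\calM}{\mathcal M}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calR}{\mathcal R}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Frob}{Frob}
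\newcommand{\defi}[1]{\textsf{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Koblitz's conjecture for Drinfeld modules over constant fields of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina conjectured an asymptotic formula for the number of primes of degree $n$ at which a rank $2$ Drinfeld module over $\FF_q(T)$ has prime Euler--Poincar\'e characteristic. We prove this formula, with its predicted Euler product and a power saving error term, for all modules without complex multiplication, provided that $q$ is at least a fixed power of $n$ and that $n$ and the characteristic exceed a constant. The constants depend only on the height of the module. The main step is a vanishing theorem, in a range of degrees linear in $n$, for the cohomology of a variety built from products of $n$ non-commuting matrices.
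\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. Put $A=\FF_q[T]$ and $F=\FF_q(T)$, and let $k$ be an algebraic closure of $\FF_q$. We identify non-zero ideals of $A$ with monic polynomials. We write $N(b)=q^{\deg b}$ for the norm and $\mu$ for the M\"obius function of $A$.

\subsection{Drinfeld modules and their reductions}
Let $\phi\colon A\to F\{\tau\}$ be a Drinfeld module of rank $2$ for which $\phi_T$ has constant term $T$. We assume throughout that $\phi$ has no complex multiplication. For each monic $b\in A$, the $b$-torsion of $\phi$ gives a representation
\[
\bar\rho_{\phi,b}\colon G_F\to\GL_2(A/b)
\]
of the absolute Galois group of $F$.

At a prime $\p$ of good reduction, $\phi$ makes the field $A/\p$ into a finite $A$-module. The product of its elementary divisors is the \defi{Euler--Poincar\'e characteristic} $\chi_\phi(\p)$. This polynomial has the same degree as $\p$, and it plays the role of the number of points on the reduction of an elliptic curve. If $\p\nmid b$, then $b$ divides $\chi_\phi(\p)$ exactly when $\det(I-\bar\rho_{\phi,b}(\Frob_\p))=0$.

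\subsection{Koblitz's conjecture}
Let $\calP_\phi(n)$ count the primes $\p$ of degree $n$ and of good reduction for which $\chi_\phi(\p)$ is irreducible. Consider the image under $\bar\rho_{\phi,b}$ of the set of elements of $G_F$ that act on $k$ by $x\mapsto x^{q^n}$. Let $\nu_n(b)$ be the proportion of matrices $g$ in this image with $\det(I-g)=0$, and define
\[
C_\phi(n)=\lim_b\frac{\sum_{d\mid b}\mu(d)\nu_n(d)}{\prod_{\lambda\mid b}(1-1/N(\lambda))}.
\]
Here $\lambda$ denotes a prime and the $b$ are ordered by divisibility. The numerator is the proportion of $g$ for which $\det(I-g)$ is a unit, and the limit exists by the open image theorem of Pink and R\"utsche \cite{PR2}. Zywina \cite[\S2.2]{Zy1} conjectured that
\begin{equation}\label{E:conj}
\calP_\phi(n)\sim C_\phi(n)\frac{q^n}{n^2}\qquad(n\to\infty).
\end{equation}

We will say that $\phi$ has \defi{height at most $h$} if
\begin{equation}\label{E:height}
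\phi_T=T+b_1\tau+b_2b_3^{\,q}\tau^2
\end{equation}
for rational functions $b_1,b_2,b_3\in F$ of degree at most $h$. Every $\phi$ has this form for some $h$, with $b_3=1$. The factor $b_3^{\,q}$ is allowed for the sake of the example below.

\begin{thm}\label{T:main}
For every $h\geq1$ there are constants $c,\delta>0$ with the following property. Let $\phi$ be a Drinfeld module of rank $2$ over $\FF_q(T)$, without complex multiplication and of height at most $h$. If $p\geq c$, $n\geq c$ and $q\geq n^c$, then
\[
\Big|\calP_\phi(n)-C_\phi(n)\frac{q^n}{n^2}\Big|\leq q^{(1-\delta)n}
\qquad\text{and}\qquad
\Big|\sum_{\deg\p=n}\mu(\chi_\phi(\p))\Big|\leq q^{(1-\delta)n}.
\]
\end{thm}

We will see that $C_\phi(n)$ is either zero or at least $q^{-O_h(1)}$. The error term therefore saves a power of $q^n$ whenever the main term is non-zero.

The theorem does not settle \eqref{E:conj} for a fixed $q$, since it then covers only finitely many $n$. It asks that $q$ be at least a fixed power of the \emph{logarithm} of the norm of the primes being counted. Our geometric results hold for all $n$, and the condition $q\geq n^c$ is used only to absorb a bound for Betti numbers.

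\subsection{An explicit example}
Zywina tested \eqref{E:conj} numerically on the module
\[
\varphi_T=T+\tau-T^{q-1}\tau^2,
\]
whose adelic representation he proved to be surjective, even over $k(T)$, for odd $q\geq5$ \cite[Theorem~1.2]{Zy1}. Taking $(b_1,b_2,b_3)=(1,-1/T,T)$ shows that $\varphi$ has height at most $1$ for every $q$.

\begin{cor}
There are absolute constants $c,\delta>0$ such that, if $p\geq c$ and $c\leq n\leq q^{1/c}$, then
\[
\calP_\varphi(n)=\frac{q^n}{n^2}\prod_\lambda\Big(1-\frac{N(\lambda)^2-N(\lambda)-1}{(N(\lambda)-1)^3(N(\lambda)+1)}\Big)+O(q^{(1-\delta)n}).
\]
\end{cor}

\subsection{Elliptic curves and twin primes}
Koblitz's conjecture for elliptic curves \cite{Ko}, with the constant corrected in \cite{Zy2}, is open. Balog, Cojocaru and David \cite{BCD} proved it on average over all curves. For a single curve, sieve methods give almost prime values; see David and Wu \cite{DW}. Jain \cite{Ja} was the first to study the Drinfeld module problem, also by sieve methods.

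For the Carlitz module one has $\chi(\p)=\p-1$, so the rank $1$ problem contains the twin prime problem in $A$. Bary-Soroker \cite{BS} proved the Hardy--Littlewood formula for fixed $n$ and $q\to\infty$. Sawin and Shusterman \cite{SS} proved the twin prime formula for certain fixed $q$, and a recent preprint of Gou, Wang and Xu \cite{GWX} treats all sufficiently large odd $q$. These results for fixed $q$ rely on $\p-1$ being a symmetric function of the roots of $\p$. In rank $2$, the polynomial $\chi_\phi(\p)$ is invariant under cyclic permutations of the roots but is not symmetric in them.

For fixed $n$ and $q\to\infty$, the usual method is to compute a monodromy group and apply the Lang--Weil estimate. This gives a relative error $O_n(q^{-1/2})$, which is too large to detect the Euler product in the corollary. We know of no earlier asymptotic formula for $\calP_\phi(n)$, for a module over $F$ without complex multiplication, that detects the Euler product or allows $n$ to be a power of $q$.

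As in the work of Sawin \cite{Sa} and in \cite{GWX}, we combine a linear range of vanishing cohomology with a bound for Betti numbers. The vanishing theorem is the new ingredient.

\subsection{Overview}
In \S\ref{S:matrix}, we write $\chi_\phi(\p)$ as $\det(I-M(x_1)\cdots M(x_n))$, where the $x_i$ are the roots of $\p$. In \S\ref{S:galois}, we describe the Galois image well enough to evaluate the main term.

We then treat the $x_i$ as independent variables and split the product as $BC$, where $B$ contains a small fixed proportion of the factors. In \S\ref{S:smooth}, we show that $C$ can be deformed freely modulo a divisor of small degree, apart from a bounded number of conditions. In \S\ref{S:multiple}, we use this to bound the number of multiple roots of $\det(I-BC)$, uniformly in $B$.

The difficulty in applying a Lefschetz theorem is that $B$ degenerates when its variables are compactified. In \S\ref{S:local}, we treat all degenerations at once by working over a valuation ring. The entries of $B$ have degree only half the number of its variables. We can therefore impose more triple roots than any degeneration of $B$ can account for, and each of the remaining ones gains a degree of vanishing. In \S\ref{S:vanishing} we deduce the global vanishing theorem, and in \S\ref{S:proof} we count points. A general lemma on \'etale cohomology is proved in the appendix.

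\subsection*{Notation}
We fix $h$ and a module $\phi$ as in \eqref{E:height}. Implied constants, and the meaning of ``large'' and ``small'', depend only on $h$. We assume throughout that $p$ is large. The letter $\Omega$ denotes an algebraically closed field containing $k$. Put $z=1/T$. For $\omega\in\PP^1(\Omega)$, let $t_\omega$ be $T-\omega$ if $\omega$ is finite and $z$ if $\omega=\infty$.

\section{The Frobenius matrix}\label{S:matrix}

Since $\phi$ has no complex multiplication, $b_1\neq0$. Define $\alpha=-b_1/(b_2b_3)$, $\beta=1/b_3$, $\gamma=1/b_2$ and
\[
M(x)=\begin{pmatrix}0&\gamma(x)(T-x)\\ \beta(x)&\alpha(x)\end{pmatrix}.
\]
Let $X\subseteq\AA^1_{\FF_q}$ be the complement of the zeros and poles of $\alpha,\beta,\gamma$. We will remove $O(1)$ further points from $X$ in \S\ref{S:smooth}. Let $X_n\subseteq X^n$ be the set of tuples with distinct coordinates, and put
\[
\chi_x(T)=\det\big(I-M(x_1)\cdots M(x_n)\big)\qquad(x\in X_n).
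\]

Write $\theta$ for the variable of the coefficient field. Then $M(\theta)$ is the matrix of $\tau$ on the Anderson motive of $\phi$, in the basis $1,\ b_3(\theta)\tau$. The characteristic polynomial of Frobenius at a prime of degree $n$ is that of $\tau^n$ on the reduced motive; see \cite[\S2.2]{CL}. So if $\p$ has degree $n$ and has a root $x_1\in X(k)$, then
\begin{equation}\label{E:chi}
\chi_\phi(\p)\text{ is the monic multiple of }\chi_x,\qquad x=(x_1,x_1^q,\dots,x_1^{q^{n-1}}).
\end{equation}

The matrix $M(x_1)M(x_2)$ has degree $1$ in $T$, and its leading coefficient is invertible. Hence a product of $r$ matrices $M(x_i)$ has degree at most $\lceil r/2\rceil$. Its determinant is a non-zero multiple of $\prod(T-x_i)$. In particular, $\chi_x$ has degree $n$ when $n\geq2$. If $C$ is a product of $2N$ matrices, then $\tilde C:=z^NC$ is invertible at $z=0$.

The following lemma is standard.

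\begin{lemma}\label{L:coset}
Let $Y_1$ be an irreducible closed subset of an affine algebraic group $G$ over $\Omega$, and let $Y_j$ be the closure of the set of products of $j$ of its elements. For $j\geq\dim G$, the set $Y_j$ is a coset of a connected closed subgroup normalized by $Y_1$. Moreover, $gY_jg'=Y_{i+j+i'}$ for all $g\in Y_i$ and $g'\in Y_{i'}$.
\end{lemma}
\begin{proof}
We have $\dim Y_j=\dim Y_{j+1}$ for some $j\leq\dim G$, and then $Y_{j+1}=Y_jg$ for $g\in Y_1$. Multiplying on the left by $Y_1$ shows that the dimension is constant from then on. This gives the last assertion, by irreducibility. The group $H=\{g:Y_jg=Y_j\}$ then satisfies $Y_jy^{-1}\subseteq H$ and $yH\subseteq Y_j$ for $y\in Y_j$, so $Y_j=yH$. Finally, $gY_jg^{-1}=Y_j$ for $g\in Y_1$.
\end{proof}

\begin{lemma}\label{L:dominant}
The map $X^4\to\GL_2$, $x\mapsto M(x_1)\cdots M(x_4)$, is dominant over $k(T)$. It remains dominant at $T=\omega$ for all but $O(1)$ elements $\omega\in k$.
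\end{lemma}
\begin{proof}
Work over an algebraic closure of $k(T)$, and let $H$ be the group given by Lemma~\ref{L:coset}. Neither $\det M(x)$ nor the image of $M(x)$ in $\PGL_2$ is constant in $x$. So if $H\neq\GL_2$, its image in $\PGL_2$ is a proper non-trivial connected subgroup. The $M(x)$ then lie in a Borel subgroup or in the normalizer of a maximal torus. Their traces are non-zero, so in both cases they have a common eigenvector.

This eigenvector has the form $(1,\xi)$ with $\beta(x)+\alpha(x)\xi=\gamma(x)(T-x)\xi^2$. Put $\rho=\beta/\alpha$. Setting $x=T$ gives $\xi=-\rho(T)$, and so
\[
\frac{\rho(x)-\rho(T)}{T-x}=\frac{\gamma(x)}{\alpha(x)}\rho(T)^2.
\]
Thus $\rho$ is non-constant. The left side is symmetric in $x$ and $T$, so the right side is a constant multiple of $\rho(x)^2\rho(T)^2$. At a zero $x\in\PP^1(k)$ of $\rho$, the right side vanishes to order at least $2$ and the left side to order at most $1$. This contradiction shows that $H=\GL_2$.

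The map has degree $O(1)$ by B\'ezout's theorem, so it is separable because $p$ is large. Its Jacobian is therefore non-zero. The Jacobian has degree $O(1)$ in $T$, which gives the second assertion.
\end{proof}

\section{Galois images}\label{S:galois}

We use inertia groups in the manner of Serre \cite{Se} and Zywina \cite{Zy1}, together with a height argument that is uniform in $q$.

\begin{prop}\label{P:galois}
There is a squarefree $\s\in A$ of degree $O(1)$ such that, for every monic $b$ and every prime $\lambda\nmid b\s$, the group $\bar\rho_{\phi,\lambda b}(G_{k(T)})$ contains $\GL_2(A/\lambda)\times\{I\}$.
\end{prop}
\begin{proof}
Choose $\s$ to vanish outside $X$ and at the exceptional points of Lemma~\ref{L:dominant}. Put $\Gamma=\bar\rho_{\phi,\lambda}(G_{k(T)})$ and $K=k(\theta)$.

We first show that $\Gamma$ stabilizes no line of trace zero matrices under conjugation. By the correspondence between torsion points and the motive \cite[\S5.6]{Go}, such a line would give a $\tau$-stable rank one submodule of $\Mat_2(K[T]/\lambda)$. That is, it would give lines $L_\omega$ of trace zero matrices over $K$, indexed by the roots $\omega$ of $\lambda$, such that
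\begin{equation}\label{E:lines}
L_\omega=\Ad\big(M(\theta)|_{T=\omega}\big)\,L_{\omega^{1/q}}^{(q)}.
\end{equation}
The superscript means that coordinates are raised to the $q$-th power. View each $L_\omega$ as a map $\PP^1\to\PP^2$, and let $d$ be the largest of their degrees. Then \eqref{E:lines} gives $qd\leq d+O(1)$, so $d=0$ and the lines are defined over $k$.

Fix $\omega$, and put $L^i=L_{\omega^{1/q^i}}^{(q^i)}$. The Frobenius conjugates of \eqref{E:lines} show that $\Ad(M(x)|_{T=\omega})$ takes $L^{i+1}$ to $L^i$ for every $x\in X(k)$. By Lemma~\ref{L:dominant}, every element of $\GL_2(k)$ then conjugates $L^4$ to $L^0$, which is absurd.

Now $\phi$ has good reduction at $\lambda$. By \cite[Proposition~2.7]{PR1}, the image in $\Gamma$ of inertia at $\lambda$ either is a non-split Cartan subgroup, or contains an element whose eigenvalues are $1$ and a generator of $(A/\lambda)^\times$. In both cases its determinant is surjective, and its projective image contains an element of order $N(\lambda)\pm1$. By Dickson's classification, $\Gamma$ lies in a Borel subgroup, normalizes a Cartan subgroup, or contains $\SL_2(A/\lambda)$. The first two cases have been excluded, so $\Gamma=\GL_2(A/\lambda)$.

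Inertia at $\lambda$ acts trivially on the $b$-torsion. Its image in $\Gamma$ is non-central and has surjective determinant, so its conjugates generate $\Gamma$.
\end{proof}

The group $\GL_2(A/\lambda)$ has $N(\lambda)^3-2N(\lambda)$ elements with eigenvalue $1$. So for $\lambda\nmid b\s$,
\begin{equation}\label{E:nu}
\nu_n(\lambda b)=\nu_n(\lambda)\nu_n(b),\qquad \nu_n(\lambda)=N(\lambda)^{-1}+O(N(\lambda)^{-2}).
\end{equation}

\section{Products modulo a divisor}\label{S:smooth}

For an effective divisor $D$ on $\PP^1_\Omega$ with multiplicities $D(\omega)$, define
\[
\calM_D=\prod_\omega\Mat_2\big(\Omega[t_\omega]/t_\omega^{D(\omega)}\big).
\]
Let $L=2N$, $x\in X_L(\Omega)$, $M_i=M(x_i)$ and $C=M_1\cdots M_L$. We obtain a point $C\bmod D$ of $\calM_D$ by expanding $C$ at the finite points and $\tilde C$ at $\infty$. We study the differential of $x\mapsto C\bmod D$.

\subsection{Linear forms}
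A linear form on $\calM_D$ can be written as $C\mapsto\sum_\omega\Res_\omega\tr(\Xi_\omega C)\,dT$, with $\Xi_\omega\in\Mat_2(\Omega(\!(t_\omega)\!))$. The pole of $\Xi_\omega$ at a finite point, and that of $z^{-N-2}\Xi_\infty$ at $\infty$, has order at most $D(\omega)$. For $1\leq i\leq L+1$, put
\[
\Xi_i=M_i\cdots M_L\,\Xi\,M_1\cdots M_{i-1},
\]
so that $\Xi_{i+1}=M_i^{-1}\Xi_iM_i$. The form kills $\partial C/\partial x_i$ if and only if
\begin{equation}\label{E:critical}
\sum_\omega\Res_\omega\tr\big(\Xi_{i,\omega}M'(x_i)M(x_i)^{-1}\big)\,dT=0.
\end{equation}
Here the derivative is with respect to $x$, and a computation gives
\begin{equation}\label{E:logder}
M'M^{-1}=\begin{pmatrix}\gamma'/\gamma&0\\0&\beta'/\beta\end{pmatrix}+\frac{E(x)}{T-x},
\qquad E=\begin{pmatrix}-1&0\\ \beta(\alpha/\beta)'/\gamma&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{L:window}
There is an effective divisor $\dd$ on $\PP^1_{\FF_q}$, of degree $O(1)$ and containing $\infty$, with the following property. Let $k'\supseteq k$ be a field over which the points $\omega$ and the series $\Xi_{i,\omega}\bmod t_\omega^2$ are defined. Suppose that $x_i,\dots,x_{i+4}$ are algebraically independent over $k'$ and that \eqref{E:critical} holds at the index $i+4$. Then $\Xi_{i,\omega}$ has a pole of order at most $\dd(\omega)$ for finite $\omega$, and at most $\dd(\infty)-2$ for $\omega=\infty$.
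\end{lemma}
\begin{proof}
Put $g=M_i\cdots M_{i+3}$. Let $R(T)$ be the sum of the polar parts of $\Xi_{i+4}=g^{-1}\Xi_ig$ at the finite points and its polynomial part at $\infty$. By \eqref{E:logder}, equation \eqref{E:critical} says that
\[
\tr(R(x)E(x))=c_1\gamma'(x)/\gamma(x)+c_2\beta'(x)/\beta(x)
\]
at $x=x_{i+4}$, where $R,c_1,c_2$ are defined over $k'(x_i,\dots,x_{i+3})$. This is therefore an identity in $x$. It follows that the poles of the series $\tr(\Xi_{i,\omega}\,gE(T)g^{-1})$ are bounded by a fixed divisor of degree $O(1)$. The same holds after replacing each $\Xi_{i,\omega}$ by its polar part, which is defined over $k'$.

Clear the denominators of $gE(T)g^{-1}$ that involve $x_i,\dots,x_{i+3}$, and expand in monomials in these variables. The coefficients are matrices $E_r\in\Mat_2(\FF_q(T))$ of degree $O(1)$. By algebraic independence, the poles of each $\tr(\Xi_{i,\omega}E_r)$ are again bounded by a fixed divisor. The matrix $E(T)$ is non-scalar with non-zero trace, so its conjugates span $\Mat_2$. By Lemma~\ref{L:dominant}, four of the $E_r$ form a basis of $\Mat_2(\FF_q(T))$. Solving for $\Xi_{i,\omega}$ proves the lemma.
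\end{proof}

\subsection{Smoothness}
Remove the support of $\dd$ from $X$. Let $Y_N\subseteq\calM_\dd$ be the closure of the image of $X^{2N}$ in the group of invertible elements, and put $N_0=4\deg\dd$. By Lemma~\ref{L:coset}, $Y_N$ is smooth for $N\geq N_0$.

The map $X^{2N_0}\to Y_{N_0}$ is generically smooth. Indeed, after fixing suitable coordinates it becomes dominant and generically finite. Its degree is then $O(1)$, and hence less than $p$.

For $D\geq\dd$, let $\calY_{N,D}$ be the inverse image of $Y_N$ in $\calM_D$. For an interval $J\subseteq[1,L]$, we write $C=C_-C_JC_+$, where $C_J$ is the product over $J$.

\begin{prop}\label{P:smooth}
Suppose that $\trdeg_kk(x)\geq L-b$, that $D\geq\dd$ has degree at most $b$, and that $L/b$ is large. Then one can delete $O(b)$ indices from $[1,L]$, an even number at each end, leaving an interval $J$ such that
\[
X^J\to\calY_{|J|/2,D},\qquad (x_i)_{i\in J}\mapsto C_J\bmod D
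\]
is smooth at the given point.
\end{prop}
\begin{proof}
Mark the index $i$ if $x_i$ lies in the support of $D$ or is algebraic over $k(x_1,\dots,x_{i-1})$. At most $2b$ indices are marked. Fix a small $\epsilon>0$. As long as there is an initial or final segment of even length in which more than a proportion $\epsilon/2$ of the indices are marked, delete it. This removes at most $4b/\epsilon$ indices. Renumber what is left as $[1,L]$. In every initial or final segment, the proportion of marked indices is now at most $\epsilon$.

We will use the following observation three times. Let $J'$ be an interval with $r$ marked indices, and let $k'$ have transcendence degree $r'$ over $k$. For all but at most $r+r'$ indices $i\in J'$, the element $x_i$ is transcendental over $k'(x_l:l\in J',\ l<i)$. So if $|J'|/(r+r'+1)$ is large, then $J'$ contains a run of $2N_0$ consecutive variables that are algebraically independent over $k'$ and the preceding variables of $J'$. We may take the run to begin at an odd index other than the first index of $J'$.

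Let $\Xi$ be a linear form that kills every $\partial C/\partial x_i$. We must show that it kills the tangent space of $\calY_{N,D}$.

Let $k'$ be generated by the support of $D$ and the coefficients of the $\Xi_{1,\omega}\bmod t_\omega^3$. It has transcendence degree $O(b)$. Since the $x_i$ are distinct, the determinant of any partial product has simple zeros. So for odd $i$, the series $\Xi_{i,\omega}\bmod t_\omega^2$ is defined over $k'(x_1,\dots,x_{i-1})$. Choose a run, beginning at $i_0$ say, and apply Lemma~\ref{L:window}. It shows that the components of $\Xi$ at the points of $\dd$ define a linear form $\Xi^\dd$ on $\calM_\dd$, and that the other components of $\Xi_{i_0}$ have no pole.

These other components contribute nothing to \eqref{E:critical} along the run, so $\Xi^\dd$ kills the derivatives in the variables of the run. Those derivatives span the tangent space of $Y_N$, by generic smoothness and Lemma~\ref{L:coset}. Hence $\Xi^\dd$ kills the tangent space of $\calY_{N,D}$. After subtracting it, we may assume that $\Xi$ is supported away from $\dd$ and that $\Xi_{i_0}$ has no pole. It remains to show that $\Xi$ has no pole.

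Let $i_1$ be the least index for which $\Xi_{i_1}$ has no pole, and suppose that $i_1>1$. For $i<i_1$, the poles of $\Xi_i$ are simple and occur only at points $x_l$ of $D$ with $l<i_1$. There are between $1$ and $\epsilon i_1$ such points. Apply the observation to $[1,i_1-1]$, with $k'$ generated by these points and the corresponding $\Xi_{1,\omega}\bmod t_\omega^3$. Lemma~\ref{L:window} then gives an $i<i_1$ for which $\Xi_i$ has no pole, a contradiction.

Similarly, let $i_2$ be the greatest index for which $\Xi_{i_2}$ has no pole. If $i_2\leq L$, the same argument on $[i_2,L]$, with $k'$ defined using $\Xi_{i_2}$, gives a greater one. Therefore neither $\Xi_1=C\Xi$ nor $\Xi_{L+1}=\Xi C$ has a pole.

It follows that $\Xi$ has poles only at points $\omega=x_l$, and that its polar part there is $c_l\adj(C(\omega))/t_\omega$ for a scalar $c_l$. The corresponding linear form is $c_l$ times the differential of $\det C(\omega)$, and this differential is a non-zero multiple of $dx_l$. Hence all the $c_l$ are zero.
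\end{proof}

\section{Multiple roots}\label{S:multiple}

Let $a\geq1$, and let $L=2N$ with $L/a$ large. We say that $x\in X_L(\Omega)$ is \defi{typical} if $\trdeg_kk(x)\geq L-a$. Note that $\det(I-BC)=1-\tr(BC)+\det B\det C$. To allow for degenerations, we consider all expressions
\begin{equation}\label{E:triple}
u-\tr(BC)+v\det C,\qquad (u,B,v)\neq0,\quad uv=\det B.
\end{equation}

\begin{lemma}\label{L:jets}
Suppose that $(u,B,v)$ has entries in $\Omega[\![t]\!]$ and vanishes to order exactly $\kappa$. Then the zero set of \eqref{E:triple} in $\Mat_2(\Omega[t]/t^e)$ has codimension at least $e-\kappa$.
\end{lemma}
\begin{proof}
Dividing by $t^\kappa$, we may assume that $\kappa=0$. If $v$ is not a unit, then \eqref{E:triple} is either always a unit or a submersion. If $v$ is a unit, it equals $v\det(C-\adj(B)/v)$. Among matrices divisible by exactly $t^i$, with $2i<e$, those with determinant zero form a set of codimension $4i+(e-2i)\geq e$. The matrices divisible by $t^{\lceil e/2\rceil}$ also have codimension at least $e$.
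\end{proof}

We will also need a polynomial attached to the point $\infty$. Given $v$ and $B$ with entries that are polynomials in $z$, and scalars $c_0,c_1$, put
\begin{gather}
g_0=v\det\tilde C,\qquad g_1=\tr(B\tilde C),\qquad g_2=z^a,\qquad l_i=iN+\frac{z}{g_i}\frac{dg_i}{dz},\notag\\
\calR=(g_0g_1)^2\Big((4c_0g_0g_2-c_1g_1^2)(l_0-l_2)^2+c_1g_1^2(l_0-2l_1+l_2)^2\Big).\label{E:R}
\end{gather}
Since $l_2$ is constant, $\calR$ is a polynomial in $z$ and the entries of $\tilde C$ and $z\,d\tilde C/dz$.

\begin{prop}\label{P:multiple}
Let $x\in X_L(\Omega)$ be typical. In what follows, $u,v,B,B'$ have coefficients in $\Omega$ and degree at most $a$. They are polynomials in $T$ in \textup{(i)} and \textup{(ii)}, and in $z$ in \textup{(iii)}.
\begin{enumerate}
\item[(i)] The polynomial \eqref{E:triple} is non-zero, and its multiple roots in $\Omega$ have total multiplicity $O(a)$.
\item[(ii)] If $B\neq B'$, then $\gcd(\det(I-BC),\det(I-B'C))$ has degree $O(a)$.
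\item[(iii)] If $v$, $B$ and $(c_0,c_1)$ are each non-zero, then $g_0g_1\calR$ vanishes to order $O(a)$ at $z=0$.
\end{enumerate}
\end{prop}
\begin{proof}
All the coefficients lie in a field $k_1$ of transcendence degree $O(a)$ over $k$. Let $D\geq\dd$ have degree at most $c'a$, where $c'$ is a constant, and take $J$ as in Proposition~\ref{P:smooth}. Call the $x_i$ with $i\notin J$ \emph{end values}, and let $r$ be the number of points of $D$ that are not end values. Suppose that $C_J\bmod D$ lies in a constructible subset of $\calM_D$ of codimension $w$, defined over the field generated by $k_1$, the end values and the support of $D$. By smoothness,
\[
L-a\leq\trdeg_kk(x)\leq O(a)+(L-|J|)+r+(|J|-w+4\deg\dd).
\]
Therefore
\begin{equation}\label{E:count}
w\leq r+O(a),
\end{equation}
with an implied constant independent of $c'$. In each part, we contradict \eqref{E:count} by taking $e$ to be about a large constant times $a$.

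(i) Otherwise \eqref{E:triple} is divisible by some $\prod(T-\omega)^{e_\omega}$ of such a degree $e$, with all $e_\omega\geq2$. Take $D=\dd+\sum e_\omega[\omega]$. As a function of $C_J$, the expression \eqref{E:triple} corresponds to the triple $(u,\,C_+BC_-,\,v\det C_-\det C_+)$. Its order at $\omega$ equals that of $(u,B,v)$, except that it may be larger by $1$ at an end value. The orders of $(u,B,v)$ sum to at most $a$. Lemma~\ref{L:jets} thus gives $w-r\geq e/2-a-O(1)$.

(ii) Otherwise, by (i), there are $e$ distinct common roots $\omega$ with $B(\omega)\neq B'(\omega)$. Take $D=\dd+\sum[\omega]$. The functions $\det(I-B(\omega)C)$ and $\det(I-B'(\omega)C)$ on $\Mat_2$ are distinct and have constant term $1$, and each is constant or irreducible. So they impose at least two conditions on $C_J(\omega)$ if $\omega$ is not an end value. They impose at least one if it is. Thus $w-r\geq e-O(1)$.

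(iii) Take $D=\dd+e[\infty]$, and put $\Delta=4c_0g_0g_2-c_1g_1^2$. Each of $g_0,g_1,\Delta$ is a non-zero form of degree at most $2$ in $\tilde C$, whose coefficients have degree at most $2a$ in $z$. For $\Delta$, this holds because the determinant is not the square of a linear form. After division by a power of $z$, such a form takes a unit value at some constant matrix $E_0$. On each coset of $\Omega[z]E_0$ it is then a polynomial of degree $1$ or $2$ with unit leading coefficient. Its vanishing modulo $z^e$ therefore has codimension at least $(e-2a)/2$. By \eqref{E:count}, the orders of $g_0,g_1,\Delta$ are at most some $e_0=O(a)$.

Let $S$ be the set of invertible matrices $\tilde C$ modulo $z^e$ that satisfy these three bounds and $\calR\equiv0$. Scalars $\xi\in1+z\Omega[z]/z^e$ act freely on the invertible matrices. With $\vartheta=z\xi'/\xi$, we have
\[
\calR(\xi\tilde C)=\xi^8\big(\calR(\tilde C)+4(g_0g_1)^2\Delta\,\vartheta(\vartheta+l_0-l_2)\big).
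\]
If $\tilde C$ and $\xi\tilde C$ both lie in $S$, then $\vartheta$ is congruent to $0$ or $l_2-l_0$ modulo $z^{e'}$, where $e'=\lfloor(e-5e_0)/2\rfloor$. The kernel of the homomorphism $\xi\mapsto\vartheta\bmod z^{e'}$ is defined by the vanishing of the coefficients of $z^i$ with $i<e'$ and $p\nmid i$. So $S$ meets each orbit in codimension at least $e'/2-1$. By \eqref{E:count}, our matrix does not lie in $S$.
\end{proof}

\section{Degenerations}\label{S:local}

Define the variety of ordered roots
\[
W=\{(x,\zeta)\in X_n\times\AA^n:\ \zeta_1,\dots,\zeta_n\text{ are distinct roots of }\chi_x\}.
\]
It is \'etale over $X_n$, and $S_n$ acts on it by permuting the $\zeta_i$. Fix a prime $\ell>n$ different from $p$. Cohomology is taken with coefficients in $\FF_\ell$ until \S\ref{S:proof}. Given $m\leq n$, the superscript $\sgn$ denotes the part on which $S_m$, permuting $\zeta_1,\dots,\zeta_m$, acts by the sign character.

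Let $j\geq1$ with $n/j$ large. Write $n=a+L$, where $a\in\{40j,40j+1\}$ and $L=2N$ is even. We now write points of $X_n$ as pairs $(s,x)\in X_a\times X_L$, and let $B$ and $C$ be the corresponding matrix products.

\subsection{The local setting}
Let $V\supseteq k$ be a valuation ring with algebraically closed fraction field $K$ and residue field $\Omega$. Fix $s\in X_a(K)$ and a typical point $\bar x\in X_L(\Omega)$. Let $R$ be the strict henselization of $(X_L)_V$ at $\bar x$; it is a normal domain. Let $x\in X_L(R)$ be the tautological point, and let $W_R$ be the pullback of $W$ to $\Spec(R\otimes_VK)$ by $(s,x)$. We may assume that $W_R$ is non-empty.

A collection of polynomials over $K$ is \defi{primitive} if its coefficients generate $V$ as a $V$-module. Scale the triple $(1,B,\det B)$ so that it is primitive, and let $P\in R[T]$ be the corresponding multiple of $\det(I-BC)$. We regard $P$ as a binary form of degree $n$. Its reduction $\bar P$ over $\Omega$ is non-zero by Proposition~\ref{P:multiple}(i).

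For a polynomial over $R$ with non-zero reduction, its \defi{Hensel factor} at $\omega$ is the monic factor whose roots are those that specialize to $\omega$. Let $Q_\omega$ be the Hensel factor of $P$ at $\omega\in\PP^1(\Omega)$. At $\infty$ we use the variable $z$.

\subsection{Roots near infinity}
The degree of $Q_\infty$ can be comparable to $n$. We will show that its splitting nevertheless depends only on $O(a)$ coefficients of $\tilde C$.

We have
\[
G(z):=z^n\det(I-BC)=\lambda_0g_0+\lambda_1z^Ng_1+\lambda_2z^{2N}g_2
\]
with $\lambda_i\in K^\times$, where the $g_i$ are formed as in \eqref{E:R} from primitive multiples of $z^a\det B$ and $z^aB$. Choose $\lambda\in K^\times$ such that $(c_0,c_1)=(\lambda_0\lambda_2,\lambda_1^2)/\lambda$ is primitive, and define $\calR\in R[z]$ by \eqref{E:R}. Let $H$ be the Hensel factor of $(g_0g_1g_2)^2\calR$ at $z=0$. It has degree $O(a)$ by Proposition~\ref{P:multiple}(iii).

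\begin{lemma}\label{L:infinity}
Let $x^\flat\in X_L(R)$ be a lift of $\bar x$ with $\tilde C(x^\flat)\equiv\tilde C(x)\bmod H^3$, and define $G^\flat$ and $Q_\infty^\flat$ using $x^\flat$ in place of $x$. There is a bijection between the roots of $Q_\infty$ and those of $Q_\infty^\flat$ that commutes with the Galois action over $\Frac R$. The two discriminants differ by a unit.
\end{lemma}
\begin{proof}
Let $R^+$ be the integral closure of $R$ in an algebraic closure of $\Frac R$. It is a henselian local ring, and it is the intersection of the valuation rings that dominate it. Let $\zeta\in R^+$ be a root of $Q_\infty$, and put $w=H(\zeta)$. If $w=0$, set $\zeta^\flat=\zeta$; then $G$ and $G^\flat$ have the same value and the same derivative at $\zeta$.

Suppose that $w\neq0$. Evaluate everything at $\zeta$, and put $t_i=\lambda_i\zeta^{iN}g_i$, so that $t_0+t_1+t_2=0$. Define
\[
d=\zeta G'(\zeta)=t_0(l_0-l_1)+t_2(l_2-l_1),\qquad d^*=t_2(l_0-l_1)+t_0(l_2-l_1).
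\]
Then $dd^*=t_0t_2(l_0-l_2)^2+t_1^2(l_0-l_1)(l_2-l_1)$, and hence
\begin{equation}\label{E:dd}
4(g_0g_1)^2dd^*=\lambda\zeta^{2N}\calR.
\end{equation}
Fix a valuation $|\cdot|$ dominating $R^+$. Put $\varrho_i=|\lambda_i\zeta^{iN}|$, $\varrho=\max\varrho_i$ and $g=g_0g_1g_2$. The two largest of the $|t_i|$ are equal, so at least two of the $\varrho_i$ are at least $|g|\varrho$. Therefore
\[
|\lambda\zeta^{2N}|=\max(\varrho_0\varrho_2,\varrho_1^2)\geq|g|^2\varrho^2.
\]
Since $|g_0g_1d^*|\leq\varrho$, equation \eqref{E:dd} gives $|d|\geq|g^2\calR|\varrho=|w|\varrho$.

Expand $G^\flat(\zeta(1+w\eta))=\sum_ia_i\eta^i$. We have $|a_i|\leq|w|^i\varrho$. The congruence modulo $H^3$ gives $|a_0|\leq|w|^3\varrho$ and $|a_1-wd|\leq|w|^3\varrho$. These bounds hold for every valuation dominating $R^+$. So after division by $wd$, the polynomial has coefficients in $R^+$, its constant term lies in $wR^+$, and its linear coefficient is a unit. By Hensel's lemma it has a unique root $\eta$ in the maximal ideal, and $\eta\in wR^+$. Set $\zeta^\flat=\zeta(1+w\eta)$. Then $(G^\flat)'(\zeta^\flat)$ is a unit multiple of $G'(\zeta)$.

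The map $\zeta\mapsto\zeta^\flat$ commutes with the Galois action. Suppose that $\zeta_1^\flat=\zeta_2^\flat$. Both $w_1$ and $w_2$ are unit multiples of $H(\zeta_1^\flat)$, so $\zeta_2=\zeta_1(1+w_1\eta)$ with $\eta\in w_1R^+$. If $w_1\neq0$, the uniqueness above, applied with $x^\flat=x$, gives $\eta=0$. Thus the map is injective. It is bijective because $Q_\infty$ and $Q_\infty^\flat$ have the same degree. Multiplying the derivatives over all the roots compares the discriminants.
\end{proof}

\subsection{A product decomposition}
Let $\Sigma\subseteq\Omega$ consist of $12j$ of the values $\bar x_i$ with $L/3\leq i\leq2L/3$. For the next two lemmas, assume that $e_y:=\deg Q_y$ is at least $3$ for each $y\in\Sigma$.

\begin{lemma}\label{L:product}
The ring $R$ is the strict henselization of a product $Z_0\times_V\prod_{y\in\Sigma}Z_y$ of smooth affine $V$-schemes. Writing $R_0,R_y\subseteq R$ for the strict henselizations of the factors, we may arrange the following.
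\begin{enumerate}
\item[(a)] The scheme $Z_y$ is the affine space of matrix polynomials $r_y$ of degree less than some integer that is at least $9$. We have $Q_y\in R_y[T]$ and $C\equiv r_y\bmod Q_y$. The map $x\mapsto C(y)\in\Mat_2$ is smooth at $\bar x$.
\item[(b)] The scheme $W_R$ is a disjoint union, over the ways of assigning $e_y$ of the labels $1,\dots,n$ to each $y$, of pullbacks of products $W_0\times_K\prod_yW_y$. Here $W_0$ is \'etale and of finite presentation over $R_0\otimes K$, and $W_y$ is the scheme of orderings of the roots of $Q_y$ over a dense open subset of $\Spec(R_y\otimes K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma'\subseteq\PP^1(\Omega)$ consist of the support of $\dd$, the multiple roots of $\bar P$, and the specializations of $s_1,\dots,s_a$. It contains $\Sigma$ and $\infty$. For $\omega\in\Sigma'$, put
\[
H_\omega=Q_\omega\prod_{s_i\to\omega}(T-s_i)\quad(\omega\neq\infty),\qquad
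H_\infty=H\prod_{s_i\to\infty}(z-s_i^{-1}),\qquad D_\omega=t_\omega^{\dd(\omega)}H_\omega^3.
\]
Each $H_\omega$ is the Hensel factor of a polynomial $\Psi_\omega$ in the entries of $C$ (or $\tilde C$) and their first derivatives, with coefficients in $V[T]$ (or $V[z]$).

The reductions of the $D_\omega$ define a divisor $D\geq\dd$ of degree $O(a)$, by Proposition~\ref{P:multiple}. Choose $J$ as in Proposition~\ref{P:smooth}. It contains $[L/3,2L/3]$, so $C_-$ and $C_+$ are invertible at the points of $\Sigma$. This gives the last assertion of (a). Let $r_\omega$ be the remainder on division by $D_\omega$ of $C$ if $\omega\in\Sigma$, and of $C_J$ otherwise. At $\infty$ we use $\tilde C_J$.

The tuple $(r_\omega)$ lies in the smooth $V$-scheme of tuples of matrix polynomials, of degrees less than $\deg D_\omega$, whose image in $\calM_\dd$ lies in $Y_{|J|/2}$. We claim that $x\mapsto((x_i)_{i\notin J},(r_\omega))$ is smooth.

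Let $\partial$ be a tangent vector at $\bar x$ in the directions of $J$. Note that $H_\omega^2$ divides $\partial D_\omega$. If either $\partial r_\omega=0$ or $\partial C_J\equiv0\bmod D_\omega$, then $\partial C\equiv0\bmod H_\omega^2$. Hence $\partial\Psi_\omega\equiv0\bmod H_\omega$, which forces $\partial H_\omega=0$ and $\partial D_\omega=0$. The two conditions are therefore equivalent. So on these directions our map has the same kernel as the map of Proposition~\ref{P:smooth}. Their targets have the same dimension, and the claim follows.

Let $Z_y$ be the space of the $r_y$. Let $Z_0$ be the space of the $x_i$ with $i\notin J$, the other $r_\omega$, and enough further coordinates to make the map \'etale.

Replacing $C$ by $r_\omega$ for $\omega\in\Sigma$, or by $C_-r_\omega C_+$ otherwise, changes $\Psi_\omega$ by a multiple of $H_\omega^2$. This does not change its Hensel factor. So $H_\omega$ is defined over $R_\omega$ if $\omega\in\Sigma$, and over $R_0$ otherwise. The same then holds for $Q_\omega$ when $\omega$ is finite. It also holds for the condition that $s_i$ differ from every coordinate of $x$, when $s_i\to\omega$. Indeed, this condition says that $\det C$ is non-zero at $s_i$, which is a root of $D_\omega$.

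Choosing $V$-points of the $Z_y$ gives a local retraction $R\to R_0$. Let $x^\flat$ be the image of $x$. The retraction fixes $C_\pm$, $r_\infty$ and $D_\infty$, so Lemma~\ref{L:infinity} lets us replace $Q_\infty$ by $Q_\infty^\flat\in R_0[z]$. The roots of $P$ that specialize outside $\Sigma'$ lie in $R$, and roots with different specializations never meet. This proves (b).
\end{proof}

\subsection{Monodromy}
Let $\bar B$ be the reduction of a primitive multiple of $B$, and let $\kappa_y$ be its order of vanishing at $y$. Since $B$ has degree at most $\lceil a/2\rceil$,
\begin{equation}\label{E:kappa}
\sum_{y\in\Sigma}\kappa_y\leq20j+1.
\end{equation}

\begin{lemma}\label{L:monodromy}
Let $y\in\Sigma$, and suppose that $e_y<p$. The Galois group $\Gamma$ of $Q_y$ over $\Frac R_y$ contains the full symmetric group of a set consisting of all but at most $\kappa_y$ of the roots.
\end{lemma}
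\begin{proof}
We first show that $\Gamma$ is generated by transpositions. By Lemma~\ref{L:jets}, the locus in $(Z_y)_K$ where $\det(I-Br_y)$ has a triple root or two double roots has codimension at least $2$. As $Q_y$ divides this polynomial, each non-trivial inertia group in codimension one on $\Spec(R_y\otimes K)$ is generated by a transposition. By purity of the branch locus, the quotient of $\Gamma$ by the subgroup that its transpositions generate corresponds to an \'etale cover of $\Spec(R_y\otimes K)$. Its order is prime to $p$. The geometric Milnor fibres of a smooth morphism have no non-trivial Galois covers of order prime to $p$ \cite[XV, Th\'eor\`eme~2.1]{SGA4}, so the quotient is trivial.

Thus $\Gamma$ is the product of the symmetric groups of its orbits. It suffices to show that $Q_y$ has an irreducible factor over $\Frac R$ of degree at least $e_y-\kappa_y$.

Let $\bar R=R\otimes_V\Omega$. The reduction of $P$ over $\bar R$ has the form $(T-y)^bf(C,T)$, where $f$ is an expression \eqref{E:triple} whose triple does not vanish at $y$. The hypersurface $f=0$ in $\Mat_2\times\AA^1$ is flat over $\AA^1$ near $y$. Its fibre over $y$ is empty, a hyperplane, or a translate of the cone $\det=0$. It is therefore normal along this fibre. The map
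\begin{equation}\label{E:evaluation}
(x,T)\mapsto(C(T),T)\in\Mat_2\times\AA^1
\end{equation}
is smooth at $(\bar x,y)$. So the quotient of $\bar R[T]$ by the Hensel factor of $f(C,T)$ at $y$ is either zero or a normal local ring, and hence a domain. It follows that all but at most one of the monic irreducible factors of $Q_y$ reduce over $\bar R$ to powers of $T-y$. Let $Q\in R[T]$ be the product of those that do. We must show that $\deg Q\leq\kappa_y$.

Write $y=\bar x_i$, and evaluate at $T=x_i$, where $\det C$ vanishes. We obtain $P(x_i)=cr$, where $0\neq c\in V$ and
\[
r=\big(u_1-\tr(B_1C)\big)\big|_{T=x_i}
\]
for a primitive multiple $(u_1,B_1)$ of $(1,B)$. The element $Q(x_i)$ divides $cr$, and its reduction $(x_i-y)^{\deg Q}$ is a non-zero-divisor in $\bar R$. So $R/Q(x_i)$ is flat over $V$, and hence $Q(x_i)$ divides $r$. Thus $(x_i-y)^{\deg Q}$ divides $r$ in $\bar R$.

On the other hand, the divisor $T=x_i$ is locally the inverse image of $\det=0$ under \eqref{E:evaluation}. No non-zero affine linear function vanishes on the cone $\det=0$. So the order of $r$ along $x_i=y$ in $\bar R$ equals the order at $y$ of the reduction of $(u_1,B_1)$. This is at most $\kappa_y$.
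\end{proof}

\subsection{Local vanishing}
View $\PP^m$ as the space of binary forms of degree $m$. For $d\in\PP^m(\Omega)$, let $W_{R,d}$ be the open and closed part of $W_R$ on which $\prod_{i\leq m}(T-\zeta_i)$ specializes to $d$.

\begin{prop}\label{P:local}
If $\prod_{y\in\Sigma}(T-y)^3$ divides $d$, then $H^i(W_{R,d})^{\sgn}=0$ for $i<j$.
\end{prop}
\begin{proof}
We may assume that $W_{R,d}$ is non-empty, so that all $e_y\geq3$. By \eqref{E:kappa}, at least $2j$ points $y\in\Sigma$ have $\kappa_y\leq1$. By Proposition~\ref{P:multiple}(i), $\sum e_y=O(j)$. Since $p$ is large, at least $j$ of these points also have $e_y<p$. Call them good.

We use the K\"unneth formula for nearby cycles, which goes back to Gabber, in the form given in \cite[\S4]{HS}. It says that direct image from the generic fibre commutes with external tensor products of constructible complexes, for separated schemes of finite presentation over $V$. Apply it to the direct images of the constant sheaves on $W_0$ and the $W_y$, after descending them to \'etale neighbourhoods in $Z_0$ and $Z_y$. It shows that each piece in Lemma~\ref{L:product}(b) has cohomology
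\[
H^*(W_0)\otimes\bigotimes_{y\in\Sigma}H^*(W_y).
\]
In total degree less than $j$, each summand contains a factor $H^0(W_y)$ with $y$ good.

In a piece of $W_{R,d}$, at least three of the labels $1,\dots,m$ are assigned to $y$. By Lemma~\ref{L:monodromy}, each connected component of $W_y$ is preserved by a transposition of two of these labels. So the sign character of their symmetric group does not occur in $H^0(W_y)$.
\end{proof}

\section{Vanishing of cohomology}\label{S:vanishing}

\begin{thm}\label{T:vanishing}
There is a constant $c_1$ such that, if $j\geq1$ and $c_1j\leq m\leq n$, then
\[
H^i(W_k)^{\sgn}=0\qquad\text{for } i<j.
\]
\end{thm}
\begin{proof}
Keep the notation of \S\ref{S:local}. Let $\pi\colon W\to X_L$ be the projection, and define
\[
f\colon W\to X_L\times\PP^m,\qquad (s,x,\zeta)\mapsto\Big(x,\prod_{i\leq m}(T-\zeta_i)\Big).
\]

Suppose that $(s,x,\zeta)$ and $(s',x,\zeta')$ have the same image and that $x$ is typical. Then $\det(I-BC)$ and $\det(I-B'C)$ have a common factor of degree $m$. For large $c_1$, Proposition~\ref{P:multiple}(ii) gives $B=B'$. Taking determinants shows that $s'$ is a permutation of $s$. So $f$ has finite fibres over every point of $X_L$ of codimension at most $a$. By constructibility, $f$ is quasi-finite over an open subset of $X_L$ containing all these points.

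We use three standard facts about the perverse $t$-structure \cite[2.2.5, 4.1.2, 4.1.10]{BBD}. Direct image under a quasi-finite map is left $t$-exact. Restriction to a Cartier divisor takes ${}^pD^{\geq r}$ to ${}^pD^{\geq r-1}$. On an affine variety, a complex in ${}^pD^{\geq r}$ has no compactly supported cohomology in degrees less than $r$.

Let $\bar x\in X_L(\Omega)$ be typical, and let $\calG$ be the restriction of $(Rf_*\FF_\ell)^{\sgn}$ to $\{\bar x\}\times\PP^m$. Since $W$ is smooth of dimension $n$, the first two facts show that $\calG\in{}^pD^{\geq n-L}={}^pD^{\geq a}$.

Choose $\Sigma$ as in \S\ref{S:local}, and let $Z\subseteq\PP^m$ be the linear subspace of forms divisible by $\prod_{y\in\Sigma}(T-y)^3$. Its complement is a union of $36j$ affine open sets. By the third fact and the Mayer--Vietoris sequence, $H^i_c(\PP^m-Z,\calG)=0$ for $i\leq a-36j$. Hence
\[
H^i(\PP^m,\calG)\to H^i(Z,\calG)
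\]
is injective for $i<j$.

By Proposition~\ref{P:local} and Lemma~\ref{L:valuative}, applied with $S=X_a$ and $Y=X_L\times\PP^m$, the stalks of $\calG$ on $Z$ vanish in degrees less than $j$. So $H^i(\PP^m,\calG)=0$ for $i<j$.

By proper base change, the sheaves $(R^i\pi_*\FF_\ell)^{\sgn}$ with $i<j$ vanish at all points of codimension at most $a$. They therefore vanish on an open set $X'\subseteq X_L$ whose complement has codimension greater than $a$. The Leray spectral sequence proves the theorem with $\pi^{-1}(X')$ in place of $W$. Since $\pi$ and $W$ are smooth, purity shows that $W$ and $\pi^{-1}(X')$ have the same cohomology in degrees less than $2a$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Put $j=\lfloor\epsilon n\rfloor$ and $m=c_2j$, where $c_2\geq c_1$ is a large integer and $\epsilon>0$ is small in terms of $c_2$. Let $\Theta$ be the set of $\theta\in k$ of degree $n$ over $\FF_q$. For large $n$ these all lie in $X$. Write $\chi_\theta$ for $\chi_\phi(\p)$, where $\p$ is the minimal polynomial of $\theta$.

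For a squarefree $f$ we have $\sum_{d\mid f}\mu(d)t^{\deg d}=\prod_{\lambda\mid f}(1-t^{\deg\lambda})$. Differentiating at $t=1$ gives
\begin{equation}\label{E:sieve}
n^2\calP_\phi(n)=-\sum_{r=1}^nrS_r,\qquad
S_r:=\sum_{\theta\in\Theta}\mu(\chi_\theta)^2\sum_{\substack{d\mid\chi_\theta\\ \deg d=r}}\mu(d).
\end{equation}

We will use Katz's theorem \cite{Ka} that a subvariety of $\AA^v$ defined by $u$ equations of degree at most $w$ has compactly supported Betti numbers with sum at most $6\cdot2^u(uw+3)^{v+1}$. The varieties below are defined by $O(n)$ equations of degree $O(n^2)$ in $O(n)$ variables, so the bound is $n^{O(n)}$. We will also use Deligne's theorem \cite{De} that Frobenius eigenvalues on $H^i_c$ have absolute value at most $q^{i/2}$.

\subsection{Large divisors}
The cyclic shift of $x_1,\dots,x_n$ preserves $\chi_x$. It therefore acts on $W$, and it commutes with the permutations of the roots and with Frobenius. For a permutation $w$ of $\{1,\dots,n\}$, let $n_w$ be the number of $(x,\zeta)\in W(k)$ with $x_i^q=x_{i+1}$ and $\zeta_i^q=\zeta_{w(i)}$ for all $i$, where $x_{n+1}=x_1$.

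Frobenius permutes the roots of a squarefree $d$ of degree $r$ with sign $(-1)^r\mu(d)$. So by \eqref{E:chi},
\[
(-1)^rS_r=\frac1{r!\,(n-r)!}\sum_{w_1,w_2}\sgn(w_1)\,n_{w_1w_2},
\]
where $w_1$ permutes the first $r$ labels and $w_2$ the others. By the trace formula, this is the alternating trace of Frobenius, composed with a cyclic shift, on the corresponding isotypic part of $H_c^*(W_k,\QQ_\ell)$.

If $r\geq m$, the permutations of the first $m$ labels act on this part by their sign. Since $\ell>n$, Theorem~\ref{T:vanishing} also holds with coefficients in $\QQ_\ell$. By Poincar\'e duality, only degrees at most $2n-j$ contribute. Therefore
\begin{equation}\label{E:large}
|S_r|\leq n^{O(n)}q^{n-j/2}\qquad(m\leq r\leq n).
\end{equation}

\subsection{Square divisors}
For $r<m$, we insert $\mu(\chi_\theta)^2=\sum_{e^2\mid\chi_\theta}\mu(e)$. Consider the variety of pairs $(x,e)$, where $x\in X_n$, the polynomial $e$ is monic of a given degree greater than $m/10$, and $e^2\mid\chi_x$. It is finite over $X_n$.

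If $\trdeg_kk(x)\geq n-a$, then the last $L$ coordinates of $x$ are typical. For large $c_2$, Proposition~\ref{P:multiple}(i) shows that no such $e$ then exists. So the variety has dimension less than $n-a$. By the trace formula, again with the cyclic shift, the terms with $\deg e>m/10$ contribute at most $n^{O(n)}q^{n-a}$ to \eqref{E:sieve}.

\subsection{The main term}
Let $b$ be monic of degree less than $n$. The $b$-torsion field of $\phi$ is generated by two roots of $\phi_b$. The degree of this polynomial and the degrees of its coefficients are $q^{O(\deg b+1)}$, and hence so are the degree and genus of the field. The Chebotarev density theorem for function fields \cite[Proposition~6.4.8]{FJ} gives
\[
\#\{\theta\in\Theta:b\mid\chi_\theta\}=\nu_n(b)q^n+O\big(q^{n/2+O(\deg b+1)}\big).
\]
Apply this to the least common multiple $b=[d,e^2]$, where $\deg d<m$ and $\deg e\leq m/10$. The errors sum to $q^{n/2+O(m)}$, which is at most $q^{3n/4}$ for small $\epsilon$. Thus
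\begin{equation}\label{E:almost}
n^2\calP_\phi(n)=-q^n\sum_{\deg e\leq m/10}\mu(e)\sum_{\deg d<m}\mu(d)\deg(d)\,\nu_n([d,e^2])+O\big(n^{O(n)}q^{n-j/2}\big).
\end{equation}

For squarefree $e$, put $G_e(t)=\sum_d\mu(d)\nu_n([d,e^2])t^{\deg d}$. Using \eqref{E:nu} and the identity $\prod_\lambda(1-(t/q)^{\deg\lambda})=1-t$, we find that
\[
G_e(t)=(1-t)\prod_{\lambda\mid e}(1-t^{\deg\lambda})\cdot
\frac{\sum_{d\mid\s,\ (d,e)=1}\mu(d)\nu_n(de^2)t^{\deg d}}{\prod_{\lambda\mid e\s}(1-(t/q)^{\deg\lambda})}\cdot
\prod_{\lambda\nmid e\s}\frac{1-\nu_n(\lambda)t^{\deg\lambda}}{1-(t/q)^{\deg\lambda}}.
\]
This function is holomorphic for $|t|<q$. It has a double zero at $t=1$ if $e\neq1$, and
\[
-G_1'(1)=\frac{\sum_{d\mid\s}\mu(d)\nu_n(d)}{\prod_{\lambda\mid\s}(1-1/N(\lambda))}\prod_{\lambda\nmid\s}\frac{1-\nu_n(\lambda)}{1-1/N(\lambda)}=C_\phi(n).
\]
The sum over $d\mid\s$ is a proportion in a set of size $q^{O(1)}$. So $C_\phi(n)$ is zero or at least $q^{-O(1)}$, as claimed in the introduction.

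On the circle $|t|=q^{1/2}$, we have $|G_e(t)|\leq q^{\deg e+O(1)}$. By Cauchy's estimate, the inner sum in \eqref{E:almost} differs from $G_e'(1)$ by at most $m\,q^{\deg e-m/2+O(1)}$. These errors sum to $O(q^{-m/5})$. We conclude that
\[
n^2\calP_\phi(n)=C_\phi(n)q^n+O\big(n^{O(n)}q^{n-j/2}\big).
\]

If $q\geq n^c$ with $c$ large, then $n^{O(n)}\leq q^{j/4}$. This proves the first estimate of Theorem~\ref{T:main}, with $\delta=\epsilon/8$. The second follows from \eqref{E:large}, since $S_n=n\sum_{\deg\p=n}\mu(\chi_\phi(\p))$.\qed

\appendix
\section{\'Etale cohomology}

This appendix justifies the passage to valuation rings in \S\ref{S:vanishing}. It does not involve Drinfeld modules.

Let $S,Y,W$ be varieties over $\Omega$ with $S$ smooth. Let $W\to S$ be a smooth morphism, and let $f\colon W\to Y$ be any morphism. Suppose that a finite group of order prime to $\ell$ acts on $W$ over $S\times Y$, and let $\varepsilon$ be a character of this group with values in $\FF_\ell^\times$. Fix $y\in Y(\Omega)$.

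Let $K$ be an algebraically closed field containing $\Omega$, let $s\in S(K)$, and let $O$ be a strictly henselian local $\Omega$-algebra with a map to $K$. Define
\[
\calH^i(O,s)=H^i\big(W_s\times_{Y_O}(Y_O)_{(y)}\big)^\varepsilon,
\]
where $(Y_O)_{(y)}$ is the strict localization at the point $y$ of the special fibre.

\begin{lemma}\label{L:valuative}
Suppose that $\calH^i(V,s)=0$ for all $i<j$, all $K$ and $s$ as above, and all valuation rings $V\supseteq\Omega$ of $K$. Then $(R^if_*\FF_\ell)^\varepsilon_y=0$ for $i<j$.
\end{lemma}
\begin{proof}
Choose a compactification $\bar S$ of $S$. By proper base change, it suffices to prove the same vanishing for the direct image of $\FF_\ell$ on $\bar S\times Y$, at each closed point $(s_0,y)$. Let $O$ be the strict henselization of $\bar S$ at $s_0$. The stalk in question is the cohomology of
\[
W'=W\times_{\bar S\times Y}(Y_O)_{(y)},
\]
which is a limit of smooth schemes over the regular scheme $S'=S\times_{\bar S}\Spec O$.

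Filter by codimension of support in $S'$. By purity, a point $t\in S'$ of codimension $r$ contributes the cohomology of $W'_t$, shifted up by $2r$. By the Hochschild--Serre spectral sequence, it is therefore enough to prove the vanishing for the geometric fibres. Their cohomology groups are the $\calH^i(O,s)$, where $K$ is an algebraic closure of the residue field of $t$. These groups are unchanged if we replace $O$ by the integral closure of its image in $K$.

Consider the local subrings of $K$ that dominate this ring and are integrally closed in $K$. They are strictly henselian. Suppose that $\calH^i(O',s)$ contains a non-zero class $\xi$ for one of them and some $i<j$, and take $i$ minimal. Cohomology commutes with filtered unions of these rings. By Zorn's lemma, we may assume that $O'$ is maximal under domination among the rings in which $\xi$ remains non-zero.

Let $u\in K^\times$, and let $S_u$ be the normalization in $K$ of the closure of $u$ in $\PP^1_{O'}$. It is integral over a proper $O'$-scheme, so proper base change applies. It shows that $\calH^*(O',s)$ is the cohomology of a complex on the closed fibre of $S_u$. The stalks of this complex are the $\calH^*(O'',s)$, where $O''$ runs over the local rings of $S_u$ along that fibre. Since $i$ is minimal, $\xi$ is non-zero in one of these stalks. By maximality $O''=O'$, so $O'$ contains $u$ or $u^{-1}$. Thus $O'$ is a valuation ring, contrary to the hypothesis.
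\end{proof}

\end{document}
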